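\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{hypH}{Hypothesis (H)}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E^{\mathbb Q}_{\nu}}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\title{An elementary proof of the existence of the\\ conditioned Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

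\begin{abstract}
We give a short proof of the theorem of Castro, Chemnitz, Chu, Engel, Lamb and
Rasmussen on the Lyapunov spectrum of a random dynamical system with absorption.
It uses neither the multiplicative ergodic theorem nor the Markov theory of the
$Q$-process, and it yields convergence in conditional probability from every
initial point. Their almost-everywhere statement on convergence in conditional
expectation is proved in discrete time. In continuous time we show that it is
false as stated, and we prove corrected versions.
\end{abstract}

\section{Introduction}

A random dynamical system that is killed on leaving a region usually has no
trajectory of infinite length, almost surely. Its stability inside the region is
therefore measured by conditioning on survival up to a time $t$ and letting $t$
grow. Engel, Lamb and Rasmussen \cite{ELR} defined a top Lyapunov exponent in
this way for stochastic differential equations with additive noise, and
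conjectured that every singular value of the linearisation has a conditioned
growth rate. Castro, Chemnitz, Chu, Engel, Lamb and Rasmussen \cite{CCCELR}
constructed these rates for general memoryless systems. The purpose of this
paper is to simplify their proof, which is the only one we know. Conditional laws
of large numbers for additive functionals are studied in \cite{Oc,KTV,AFGNV};
singular values are not functionals of that type.

Let $(\theta,\varphi)$ be a memoryless $\mathcal C^1$ random dynamical system in
time $\T=\N_0$ or $\T=\R_+$ on a $d$-dimensional Riemannian manifold $M$,
absorbed at a point $\partial\notin M$ at time $\tau$. The setting is that of
\cite{CCCELR} and is recalled in Section~\ref{sec:setting}. We keep their
standing assumption.

\begin{hypH}\leavevmode
\begin{enumerate}
\item[\rm(H1)] There is a unique quasi-stationary distribution $\mu$ on $M$.
\item[\rm(H2)] There are $\alpha>0$ and finite constants $C(x)$ such that
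$\|\Pb_x(\varphi_t\in\cdot\mid\tau>t)-\mu\|_{TV}\le C(x)e^{-\alpha t}$
for all $x\in M$ and $t\in\T$.
\item[\rm(H3)] There are $\beta>0$ and a bounded function $\eta>0$ such that
$e^{\beta t}\Pb_x(\tau>t)\to\eta(x)$ uniformly on $M$.
\end{enumerate}
\end{hypH}

Put $\nu=\eta\mu$; this is the quasi-ergodic distribution in the sense of
\cite{BR}. The $Q$-process \cite{CV} consists of the laws $\Q_x$ given by
$\Q_x(A)=\lim_{t\to\infty}\Pb_x(A\mid\tau>t)$ for events $A$ that depend on a
bounded time interval.

\begin{mtheorem}[Ergodic measure]\label{thm:A}
Under {\rm(H)}, the $\Q_x$ exist as probability measures on $\Omega\times M$, and
$\Q_\nu=\int\Q_x\,\nu(\dd x)$ is invariant and strongly mixing, hence ergodic,
for the skew product $\Theta_t=(\theta_t,\varphi_t)$.
\end{mtheorem}

Write $\Phi_t=\mathrm D\varphi_t$, and let $\delta_1\ge\dots\ge\delta_d$ denote
singular values. When $\Phi_t$ is invertible, set
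\[
N_t=\max\bigl\{\log^+\|\Phi_t\|,\ \log^+\|\Phi_t^{-1}\|\bigr\}.
\]

\begin{mtheorem}[Lyapunov spectrum]\label{thm:B}
Assume {\rm(H)}, that $\Phi_t$ is invertible for $t<\tau$, and that
$\EQ[\sup_{0\le t\le1}N_t]<\infty$. Then there are real numbers
$\Lambda_1\ge\dots\ge\Lambda_d$ such that
\[
\lim_{t\to\infty}\EQ\Bigl[\bigl|\Lambda_i-\tfrac1t\log\delta_i(\Phi_t)\bigr|\Bigr]=0,
\qquad 1\le i\le d.
\]
\end{mtheorem}

For a probability measure $\rho$ on $M$, consider the moment condition
\begin{equation}\tag{$\mathrm M_\rho$}
\sup_{t>0}\,\|N_t/t\|_{L^p(\Pb_\rho(\cdot\mid\tau>t))}<\infty
\quad\text{for some }p\in(1,\infty].
\end{equation}

\begin{mtheorem}[Finite-time Lyapunov exponents]\label{thm:C}
Under the assumptions of Theorem~\ref{thm:B}, the following hold for $1\le i\le d$.
\begin{enumerate}
\item[\rm(1)] For every $\varepsilon>0$ and every initial law $\rho$, in
particular for every initial point,
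\[
\lim_{t\to\infty}\Pb_\rho\Bigl(\bigl|\Lambda_i-\tfrac1t\log\delta_i(\Phi_t)\bigr|
>\varepsilon\Bigm|\tau>t\Bigr)=0.
\]
\item[\rm(2)] Assume $(\mathrm M_\nu)$. If $\T=\N_0$, then for $\nu$-almost every $x$,
\begin{equation}\label{eq:mean}
\lim_{t\to\infty}\E_x\Bigl[\bigl|\Lambda_i-\tfrac1t\log\delta_i(\Phi_t)\bigr|
\Bigm|\tau>t\Bigr]=0.
\end{equation}
If $\T=\R_+$ and $a>0$ is fixed, then for $\nu$-almost every $x$ this limit holds
along $t\in a\N$.
\item[\rm(3)] In either time, $(\mathrm M_\rho)$ implies \eqref{eq:mean} with
$\E_\rho$ in place of $\E_x$. In particular, \eqref{eq:mean} holds at every $x$
for which $(\mathrm M_{\delta_x})$ holds.
\end{enumerate}
\end{mtheorem}

These are the three main theorems of \cite{CCCELR}, with two differences. First,
(1) is obtained there for $\nu$-almost every initial point. Second, (2) is
asserted there for real $t\to\infty$ as well. \emph{We do not prove that
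assertion, because it is false.} Appendix~\ref{app} gives a system that satisfies
all the hypotheses and violates \eqref{eq:mean} at every point. The argument in
\cite[Section~4]{CCCELR} passes from $(\mathrm M_\nu)$ to
$(\mathrm M_{\delta_x})$ for almost every $x$, which exchanges a supremum and an
integral. Steps 4 and 5 of Section~\ref{sec:conv} justify a version of this
passage in discrete time. The application to additive noise is unaffected: if the
drift has bounded derivative, then $N_t/t$ is bounded, and under (H) part (3)
gives the limit conjectured in \cite{ELR} at every point.

The proof in \cite{CCCELR} shows that the $Q$-process is a Markov process
converging in total variation, deduces mixing, applies the Furstenberg--Kesten
and multiplicative ergodic theorems, and transfers limits from each $\Q_x$ to the
conditioned law. Here a single identity for the killed semigroup gives both
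invariance and mixing. The other main point is that \emph{no almost sure limit is
needed}. Removing an initial time interval of length $s$ changes each
$\log\delta_i$ by at most $N_s$, and by (H2) the remaining trajectory starts from
a law close to $\mu$. Convergence in probability under the one measure $\Q_\nu$
thus suffices for every initial point, and it follows from the mean ergodic
theorem. Apart from that theorem, the only substantial result we quote in proving
Theorems \ref{thm:A}--\ref{thm:C} is Kolmogorov's extension theorem.

Several ingredients are not ours. The martingale formula for $\Q_x$ is from
\cite{CV}. Its extension to infinite time, the measure $\Q_\nu$, and the splitting
according to the size of $\eta(\varphi_t)$ in Step 1 of Section~\ref{sec:conv} are
from \cite{CCCELR}. The use of exterior powers is classical
\cite[Chapter~3]{Arnold}, as is the block argument in Section~\ref{sec:B}, which
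is the easy, $L^1$ part of subadditive ergodic theory \cite{Kingman,Der}.
Discarding an initial segment is a familiar device for ergodic Markov chains. The
Oseledets flags and the other refinements in \cite[Section~2]{CCCELR} are not
treated here.

Section~\ref{sec:setting} fixes the setting. Theorems \ref{thm:A} and \ref{thm:B}
are proved in Section~\ref{sec:Q}, and Theorem~\ref{thm:C} in
Section~\ref{sec:conv}. None of the proofs depends on the appendix.

\section{General setting}\label{sec:setting}

The noise space $\Omega$ consists of the sequences in a Polish space, or of the
continuous or c\`adl\`ag paths in a Euclidean space. It carries the canonical
filtration $(\mathcal F_t)$, which generates $\mathcal F$. The shifts $\theta_t$
preserve $\Pb$, we have $\theta_s^{-1}\mathcal F_t\subset\mathcal F_{s+t}$, and
$\theta_s^{-1}\mathcal F$ is independent of $\mathcal F_s$. Set
$\mathcal G_t=\mathcal F_t\otimes\mathcal B(M)$ and
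$\mathcal G=\mathcal F\otimes\mathcal B(M)$. The cocycle $\varphi$ is jointly
measurable and $(\mathcal G_t)$-adapted, with $\varphi_0(\omega,x)=x$ and
$\varphi_{s+t}=\varphi_t\circ\Theta_s$. It lies in $M$ exactly when $t<\tau$, and
is then differentiable in $x$. We write $\Pb_x=\Pb\otimes\delta_x$,
$\Pb_\rho=\Pb\otimes\rho$ and $\rho(f)=\int f\,\dd\rho$. The norm
$\|\cdot\|_{TV}$ is the total mass of the variation.

\subsection{The absorbed Markov process}

Functions on $M$ or on $\Omega\times M$ are extended by zero at $\partial$. Let
$F$ be $\mathcal G_s$-measurable and $G$ be $\mathcal G$-measurable, both bounded
or both non-negative. Independence and Fubini's theorem give the Markov property
\begin{equation}\label{eq:markov}
\E_x[F\cdot G\circ\Theta_s]=\E_x[F\,g(\varphi_s)],\qquad g(y)=\E_y[G].
\end{equation}
Hence the operators $R_tf(x)=e^{\beta t}\E_x[f(\varphi_t)]$ form a semigroup. Put
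$h_t(x)=R_t1(x)=e^{\beta t}\Pb_x(\tau>t)$. By (H3) and the trivial bound
$h_t\le e^{\beta t}$, the constant $K=\sup_{t,x}h_t(x)$ is finite.

\begin{lemma}\label{lem:R}
For every bounded measurable $f$,
\begin{equation}\label{eq:R}
|R_tf(x)-h_t(x)\mu(f)|\le KC(x)e^{-\alpha t}\|f\|_\infty ,
\end{equation}
and $R_tf\to\mu(f)\eta$ pointwise and boundedly. Moreover,
\[
R_s\eta=\eta,\qquad \mu(R_sf)=\mu(f),\qquad \mu(\eta)=1,\qquad h_s\ge\eta/K .
\]
\end{lemma}

\begin{proof}
Multiplying (H2) by $h_t(x)$ gives \eqref{eq:R}, and (H3) then gives the limit.
For the first three identities, let $t\to\infty$ in $R_sh_t=h_{s+t}$, in
$R_t(R_sf)=R_{t+s}f$, and in the resulting identity $\mu(h_t)=1$. Finally,
$\eta=R_s\eta\le Kh_s$.
\end{proof}

In particular $\nu=\eta\mu$ is a probability measure. By \eqref{eq:R} and (H3),
\[
\E_x[f(\varphi_s)\mid\tau>t]=R_s(fh_{t-s})(x)/h_t(x)\longrightarrow\nu(f)
\qquad\text{as }s\to\infty\text{ and }t-s\to\infty.
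\]
Averaging over $s\le t$ shows that $\nu$ is indeed the quasi-ergodic distribution.

\subsection{Singular values}

On $\{\tau>s+t\}$ the chain rule gives $\Phi_{s+t}=(\Phi_t\circ\Theta_s)\Phi_s$.
Observe that $N_t=\max_i|\log\delta_i(\Phi_t)|$. The min-max formula for singular
values and the submultiplicativity of the norm give, on the same event,
\begin{gather}
|\log\delta_i(\Phi_{s+t})-\log\delta_i(\Phi_t\circ\Theta_s)|\le N_s,\label{eq:cut}\\
N_{s+t}\le N_s+N_t\circ\Theta_s,\qquad N_t\circ\Theta_s\le N_s+N_{s+t}.\label{eq:N}
\end{gather}
We set $N_t=0$ on $\{\tau\le t\}$.

\section{The $Q$-process and its Lyapunov spectrum}\label{sec:Q}

\subsection{Construction of the measure}

Since $R_t\eta=\eta$, the process $D_t=e^{\beta t}\eta(\varphi_t)$ is a
$\Pb_x$-martingale with mean $\eta(x)$. The probability measures
$\eta(x)^{-1}D_n(\cdot,x)\,\Pb$ on $\mathcal F_n$, $n\in\N$, are therefore
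consistent. Kolmogorov's theorem states that consistent laws on the finite
products of a sequence of Polish spaces extend uniquely to the infinite product.
It applies to $\Omega$, because a path is determined by its first unit-time
segment and its increments on the later ones. Let $\Q_x$ be the product of the
extension with $\delta_x$. For $A\in\mathcal G_s$, \eqref{eq:markov} and (H3) give
\[
\Pb_x(A\mid\tau>t)=\frac{e^{\beta s}\,\E_x[\mathbf 1_A\,h_{t-s}(\varphi_s)]}{h_t(x)}
\xrightarrow[t\to\infty]{}\frac{\E_x[\mathbf 1_AD_s]}{\eta(x)}=\Q_x(A),
\]
as required. By the monotone class theorem, $x\mapsto\Q_x(A)$ is measurable for
all $A\in\mathcal G$. Integrating against $\nu=\eta\mu$ yields
\begin{equation}\label{eq:Q}
\EQ[F]=\E_\mu[FD_t]\qquad\text{for $\mathcal G_t$-measurable $F$, bounded or non-negative.}
\end{equation}
In particular, $\tau=\infty$ holds $\Q_\nu$-almost surely.

\subsection{Proof of Theorem \ref{thm:A}}

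Let $F$ and $G$ be bounded and measurable for $\mathcal G_s$ and $\mathcal G_r$
respectively. The function $g(y)=\E_y[GD_r]$ is bounded, and $\mu(g)=\EQ[G]$.
Since $D_{s+t+r}=e^{\beta(s+t)}D_r\circ\Theta_{s+t}$, equations \eqref{eq:Q} and
\eqref{eq:markov} give
\begin{equation}\label{eq:key}
\EQ[F\cdot G\circ\Theta_{s+t}]=e^{\beta s}\,\E_\mu[F\cdot(R_tg)(\varphi_s)].
\end{equation}
For $F=1$ and $s=0$, the right-hand side is $\mu(R_tg)=\EQ[G]$. This proves
invariance, since the algebra $\bigcup_r\mathcal G_r$ generates $\mathcal G$. For
general $F$, Lemma~\ref{lem:R} shows that the right-hand side tends to
$\mu(g)\E_\mu[FD_s]=\EQ[G]\,\EQ[F]$ as $t\to\infty$. Any set in $\mathcal G$ can be
approximated in measure from the algebra, and by invariance the resulting error
in the correlation is uniform in $t$. This proves strong mixing. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:B}

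Fix $k\le d$ and put
$S_t=\sum_{i\le k}\log\delta_i(\Phi_t)=\log\|\bigwedge^k\Phi_t\|$. Then
$S_{s+t}\le S_s+S_t\circ\Theta_s$ and $|S_t|\le kN_t$. By \eqref{eq:N} and
invariance, $\EQ|S_t|\le c\lceil t\rceil$ for a finite constant $c$. So
$\lambda_k=\inf_{m\in\N}\EQ[S_m]/m$ is finite.

Fix $m\in\N$ and write $t=nm+r$ with $0\le r<m$. Then
\[
\frac{S_t}{t}\le\frac1t\sum_{j=0}^{n-1}S_m\circ\Theta_{jm}+\frac1t\,S_r\circ\Theta_{nm}.
\]
The map $\Theta_m$ is mixing, hence ergodic. By the mean ergodic theorem, the
averages of an integrable function along its iterates converge in $L^1$ to the
mean. The last term has $L^1$ norm at most $cm/t$, so the right-hand side tends to
$\EQ[S_m]/m$ in $L^1$. As $m$ is arbitrary,
\[
\EQ\bigl[(S_t/t-\lambda_k)^+\bigr]\longrightarrow0 .
\]
On the other hand, $S_{\lceil t\rceil}\le S_t+S_{\lceil t\rceil-t}\circ\Theta_t$
gives $\EQ[S_t]\ge\lambda_k\lceil t\rceil-c$. Since $|u|=2u^+-u$, the two bounds
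show that $S_t/t\to\lambda_k$ in $L^1(\Q_\nu)$. Take
$\Lambda_i=\lambda_i-\lambda_{i-1}$ with $\lambda_0=0$. These numbers are ordered
because the singular values are. \qed

\section{Convergence of the finite-time exponents}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix $i$. Let $Z_t=|\log\delta_i(\Phi_t)-t\Lambda_i|$ on $\{\tau>t\}$ and $Z_t=0$
otherwise, and put
\[
u_t^\varepsilon(x)=e^{\beta t}\,\Pb_x(Z_t>\varepsilon t)\in[0,K].
\]
Steps 1 and 2 prove (1), Step 3 proves (3), and Steps 4 and 5 prove (2).

\step{1}{We show that $\mu(u_t^\varepsilon)\to0$.}
Under $\Q_\nu$, the point $\varphi_t$ has law $\nu=\eta\mu$. So \eqref{eq:Q} gives,
for every $\kappa>0$,
\[
\mu(u_t^\varepsilon)=\EQ\Bigl[\frac{\mathbf 1_{\{Z_t>\varepsilon t\}}}{\eta(\varphi_t)}\Bigr]
\le\frac1\kappa\,\Q_\nu(Z_t>\varepsilon t)+\mu(\eta<\kappa).
\]
Let $t\to\infty$, using Theorem~\ref{thm:B}, and then let $\kappa\to0$.

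\step{2}{We show that $u_t^\varepsilon(x)\to0$ for every $x$, and deduce {\rm(1)}.}
By \eqref{eq:cut}, $Z_{s+t}\le Z_t\circ\Theta_s+N_s+s|\Lambda_i|$. The Markov
property at time $s$ therefore gives
\[
u_{s+t}^{2\varepsilon}(x)\le R_su_t^\varepsilon(x)
+Ke^{\beta s}\,\Pb_x\bigl(N_s+s|\Lambda_i|>\varepsilon t\bigr).
\]
Fix $s$ and let $t\to\infty$. The last term tends to zero because $N_s$ is finite.
By \eqref{eq:R}, the first is at most
$K\mu(u_t^\varepsilon)+K^2C(x)e^{-\alpha s}$. Thus
$\limsup_tu_t^{2\varepsilon}(x)\le K^2C(x)e^{-\alpha s}$, and $s$ is arbitrary.
Dominated convergence now gives
\[
\Pb_\rho(Z_t>\varepsilon t\mid\tau>t)=\frac{\rho(u_t^\varepsilon)}{\rho(h_t)}
\longrightarrow\frac{0}{\rho(\eta)}=0 .
\]

\step{3}{We prove {\rm(3)}.}
We have $Z_t\le N_t+t|\Lambda_i|$. For $q>1$, H\"older's inequality under
$\Pb_\rho(\cdot\mid\tau>t)$ gives
\begin{equation}\label{eq:holder}
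\E_\rho[Z_t/t\mid\tau>t]\le\varepsilon+\bigl(\|N_t/t\|_{L^q}+|\Lambda_i|\bigr)\,
\Pb_\rho(Z_t>\varepsilon t\mid\tau>t)^{1-1/q}.
\end{equation}
Take $q=p$ and apply (1).

\medskip
For (2) we may assume $p<\infty$. We write the proof for integer times; for
$t\in a\N$, change the unit of time. Put $q=\sqrt p>1$, $g(y)=\E_y[N_1^q]$ and
$\pi_n=\Pb_x(\varphi_n\in\cdot\mid\tau>n)$.

\step{4}{We show that $B(x)=\sup_{n\ge0}\pi_n(g)$ is finite for $\nu$-almost every $x$.}
By $(\mathrm M_\nu)$ and $h_n\le K$, we have $e^{\beta n}\E_\nu[N_n^p]=O(n^p)$.
Hence the series $\sum_{n\ge1}n^{-p-2}e^{\beta n}\E_x[N_n^p]$ has finite
$\nu$-integral. Fix an $x$ at which it converges. Jensen's inequality gives
$g(y)^q\le\E_y[N_1^p]$, so by \eqref{eq:markov} and \eqref{eq:N},
\[
\pi_n(g^q)\le\frac{e^{\beta n}\,\E_x[(N_n+N_{n+1})^p]}{h_n(x)}=O(n^{p+2}),
\]
and each of these numbers is finite. H\"older's inequality for the measure
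$|\pi_{n+1}-\pi_n|$ yields
\[
|\pi_{n+1}(g)-\pi_n(g)|\le\|\pi_{n+1}-\pi_n\|_{TV}^{1-1/q}\,
\bigl(\pi_{n+1}(g^q)+\pi_n(g^q)\bigr)^{1/q}.
\]
The first factor decays exponentially by (H2), and the second grows at most
polynomially. The increments of $\pi_n(g)$ are therefore summable.

\step{5}{We prove {\rm(2)}.}
For $0\le j<n$, the Markov property at times $j+1$ and $j$ gives
\[
e^{\beta n}\,\E_x\bigl[N_1^q\circ\Theta_j;\ \tau>n\bigr]
\le Ke^{\beta(j+1)}\E_x[g(\varphi_j)]=Ke^\beta h_j(x)\pi_j(g)\le K^2e^\beta B(x).
\]
By \eqref{eq:N} and convexity, $(N_n/n)^q\le\frac1n\sum_{j<n}N_1^q\circ\Theta_j$.
Hence $\E_x[(N_n/n)^q\mid\tau>n]\le K^3e^\beta B(x)/\eta(x)$ for all $n$. Now apply
\eqref{eq:holder} and (1) with $\rho=\delta_x$.
\end{proof}

\appendix
\section{A counterexample in continuous time}\label{app}

This appendix only serves to show that the restriction on $t$ in
Theorem~\ref{thm:C}(2) cannot be removed. The example has c\`adl\`ag noise, as
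\cite{CCCELR} permits. We do not decide whether continuity of the trajectories
would make the restriction unnecessary.

\begin{proposition}
There is a system with $\T=\R_+$ that satisfies the assumptions of
Theorem~\ref{thm:B} and condition $(\mathrm M_\nu)$ with $p=3/2$, and for which
\[
\limsup_{t\to\infty}\E_x\bigl[\tfrac1t\log\delta_1(\Phi_t)\bigm|\tau>t\bigr]=\infty
\qquad\text{for every }x\in M.
\]
\end{proposition}

\begin{proof}
Let $M=(0,1)\times\R/\mathbb Z$ be the flat cylinder, with points $x=(y,z)$ and
area measure $\Leb$. The noise $(\omega^1,\omega^2)$ is a compound Poisson process.
At rate $16$ it makes a jump uniform on $[0,1)^2$, called a \emph{reset}. At rate
$1$ it jumps by $(1/2,0)$, called a \emph{half-turn}. Define, modulo $1$,
\[
y_t=y-t+\omega^1(t),\qquad z_t=z+\omega^2(t)+\int_0^t\log y_s\,\dd s,
\]
with $y_s$ represented in $[0,1)$. Kill the trajectory when $y_t$ or $y_{t-}$
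first equals $0$ modulo $1$. This is a memoryless cocycle, smooth in $x$ on the
open set where $\tau>t$, with
\[
\Phi_t=\begin{pmatrix}1&0\\ b_t&1\end{pmatrix},\qquad b_t=\int_0^t\frac{\dd s}{y_s},
\qquad N_t=\log\delta_1(\Phi_t)=\operatorname{arsinh}(b_t/2)\le b_t .
\]
Below, $c$ denotes a positive constant that may change from line to line.

\step{1}{We verify {\rm(H)}, with $\beta\le15$.}
We use the following criterion \cite[Theorem~2.1 and Proposition~2.3]{CV}. Suppose
that $\Pb_x(\tau<\infty)=1$ and $\Pb_x(\tau>t)>0$ for all $x,t$. Then (H) holds if
there are a probability measure $\sigma$ and constants $t_0,c_1,c_2>0$ such that,
for all $x$ and $t$,
\begin{equation}\label{eq:CV}
\Pb_x(\varphi_{t_0}\in\cdot\mid\tau>t_0)\ge c_1\sigma,\qquad
\Pb_\sigma(\tau>t)\ge c_2\,\Pb_x(\tau>t).
\end{equation}
Here $\tau$ is finite, since a unit interval without jumps kills the trajectory.
Let $\sigma$ be uniform on $\{1/4<y<3/4\}$, and let $t_0=1/4$. Consider the event
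that the only jump in $[0,t_0]$ is a reset before time $y\wedge\frac14$. The flow
between jumps preserves area, so on this event $\varphi_{t_0}$ has conditional law
at least $\Leb|_{\{y<3/4\}}\ge\sigma/2$. Thus
\begin{equation}\label{eq:minor}
\Pb_x(\varphi_{t_0}\in\cdot)\ge8\,(y\wedge\tfrac14)\,e^{-17/4}\,\sigma .
\end{equation}
Survival beyond time $y$ requires a jump before that time, so
$\Pb_x(\tau>t_0)\le17y$. This proves the first part of \eqref{eq:CV}.

Put $\ell(t)=\Pb_\sigma(\tau>t)$. Integrating \eqref{eq:minor} against $\sigma$
gives $\ell(t+\frac14)\ge2e^{-17/4}\ell(t)\ge e^{-15/4}\ell(t)$. Hence
$\ell(t-s)\le ce^{15s}\ell(t)$ for $s\le t$, and in particular
$e^{-15t}\le c\,\ell(t)$. With \eqref{eq:minor}, this shows that all survival
probabilities are positive. Also $\Pb_{\Leb}(\tau>t)\le c\,\ell(t)$, because a
trajectory started from $\sigma$ has a fixed positive chance that its first jump
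is a reset before time $1/4$. Splitting at the first reset,
\[
\Pb_x(\tau>t)\le e^{-16t}+\int_0^t16e^{-16s}\,\Pb_{\Leb}(\tau>t-s)\,\dd s\le c\,\ell(t).
\]
So (H) holds, and $e^{-15t}\le c\,\ell(t)$ forces $\beta\le15$.

\step{2}{We verify the two moment conditions.}
For a Borel set $I\subset(0,1)$, splitting at the last reset before $t$ gives
\[
e^{-\beta t}\mu(y\in I)\le e^{-16t}+|I|\int_0^te^{-\beta s}\,16e^{-16(t-s)}\,\dd s .
\]
Multiplying by $e^{\beta t}$ and letting $t\to\infty$, we get
$\mu(y\in I)\le16|I|$. Splitting at the first jump, which must precede time $y$ if
$\tau>r\ge y$, we get
\begin{equation}\label{eq:surv}
h_r(y,z)\le c\,(\mathbf 1_{\{y>r\}}+y).
\end{equation}
Thus $\eta\le cy$, and the $y$-marginal of $\nu$ has density at most $cy$. By
Theorem~\ref{thm:A}, $\EQ[\sup_{t\le1}N_t]\le\EQ[b_1]=\nu(1/y)<\infty$.

Under $\Pb_\nu$, the law of $y_s$ restricted to $\{\tau>s\}$ has density at most
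$ce^{-\beta s}(y+(s\wedge1))$. For $s\ge1$ this follows from $\nu\le K\mu$. For
$s<1$, paths without jumps contribute at most $c(y+s)$. The other paths have
probability at most $17s$ and, given the noise, $y_s$ is a rotation of $y_0$; so
they contribute at most $cs$. Together with \eqref{eq:surv}, this gives, for $s<t$,
\begin{align*}
e^{\beta t}\,\E_\nu\bigl[y_s^{-3/2};\ \tau>t\bigr]
&\le c\int_0^1y^{-3/2}\bigl(y+(s\wedge1)\bigr)\bigl(\mathbf 1_{\{y>t-s\}}+y\bigr)\,\dd y\\
&\le c\Bigl(1+\frac{t\wedge1}{\sqrt{t-s}}\Bigr).
\end{align*}
The average of the last expression over $s\in[0,t]$ is bounded uniformly in $t>0$.
Since $(N_t/t)^{3/2}\le\frac1t\int_0^ty_s^{-3/2}\,\dd s$ and
$\nu(h_t)\ge\nu(\eta)/K$, condition $(\mathrm M_\nu)$ holds with $p=3/2$.

\step{3}{We show that the conditional expectations are unbounded.}
Fix $x=(y,z)$ and $k\in\N$, and put $t_k=y+k/2$. With positive probability, the
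only jumps in $[0,t_k]$ are $k$ half-turns, each made when $y_{s-}\in(0,1/2)$. Each
of them adds $1/2$ to the remaining lifetime. On this event $\tau=t_k$ and
$y_s=t_k-s$ just before $t_k$, so $N_t\to\infty$ as $t\uparrow t_k$. By Fatou's
lemma, $\E_x[N_t/t\mid\tau>t]\to\infty$ as $t\uparrow t_k$. Since $t_k\to\infty$,
the proposition follows.
\end{proof}

\end{document}
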